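# A short proof of the Ma–Naves–Sudakov theorem on the discrepancy of two random hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma, Naves and Sudakov determined the relative discrepancy of two independent random $k$-uniform hypergraphs up to a constant factor. We give a short proof of their full theorem, with failure probability $e^{-\Omega(n)}$. The dense and sparse regimes are treated together. The only tools quoted are the Chebyshev, Chernoff and bounded differences inequalities.

## 1. Introduction

Fix $k\ge2$ and put $M=\binom nk$. We identify a $k$-uniform hypergraph on $[n]$ with its edge set. For two such hypergraphs $G,H$ and a permutation $\pi$ of $[n]$, the *overlap* is $X_\pi=|\pi(G)\cap H|$. The *relative discrepancy* is

$$\operatorname{disc}(G,H)=\max_\pi\Big|X_\pi-\frac{|G||H|}{M}\Big|.$$

From now on $G$ and $H$ are independent random hypergraphs, containing each $k$-set independently with probability $p$ and $q$ respectively. Put

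$$N=\binom{n-n/k}{k-1},\qquad \mu=pqN,\qquad \gamma=\frac{\log n}{\mu},$$

$$T=\frac{\log n}{\log(1+\sqrt\gamma)},\qquad t=\min\{pN,\,T\}.$$

We read $n/k$ as $\lfloor n/k\rfloor$ in the definition of $N$. Other rounding conventions change $N$ and $t$ only by a factor $1+o(1)$. Throughout, $n$ is large, implied constants depend only on $k$, and *w.h.p.* means with probability $1-e^{-\Omega(n)}$. Note that $M=\Theta(nN)$.

**Theorem.** *Suppose that $p\le q\le\frac12$ and $pN\to\infty$. Then w.h.p. $\operatorname{disc}(G,H)=\Theta(nt)$. Equivalently, w.h.p.*

$$\operatorname{disc}(G,H)=\begin{cases}
\Theta\big(\sqrt{pqM\,n\log n}\big)&\text{if } pqN>\frac1{30}\log n,\\[3pt]
\Theta\big(\frac{n\log n}{\log\gamma}\big)&\text{if } pqN\le\frac1{30}\log n\text{ and } pN\ge\frac{\log n}{5\log\gamma},\\[3pt]
\Theta(pM)&\text{if } pqN\le\frac1{30}\log n\text{ and } pN<\frac{\log n}{5\log\gamma}.
\end{cases}$$

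To see the equivalence, suppose first that $\gamma<30$. Then $T=\Theta(\sqrt{\mu\log n})=O(\mu)=O(pN)$, so $t=\Theta(\sqrt{\mu\log n})$, which gives the first line. If $\gamma\ge30$, then $T=\Theta(\log n/\log\gamma)$, which gives the other two.

### Previous work

The three-case statement, with failure probability $n^{-\omega(1)}$, is Theorem 1.1 of Ma, Naves and Sudakov [7]. (Its hypothesis is vacuous for $k=1$.) It answers a question of Bollobás and Scott [1], who also determined the order of the discrepancy of random hypergraphs in [2]. Lee, Loh and Sudakov [6] had treated sparse graphs with $p=q$. For graphs with $p=q$, leading constants are now known in several ranges, by Ding, Du and Gong [3] and by Du, Gong and Huang [4]. Those results do not cover the whole theorem.

### What is new

The contribution is the proof. It simplifies that of [7] in four ways.

1. **One tail estimate serves both regimes.** A short comparison of consecutive hypergeometric probabilities replaces the Stirling and entropy computation in the dense case. It also replaces the separate lemma and greedy algorithm in the sparse case.
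2. **Unmatched vertices need no analysis.** We expose $G$ and $H$ at *disjoint* sets of vertices, swap matched pairs, and fix all other vertices. An exact identity gives the expected gain. This removes Janson's inequality, the union bound over pairs of subsets, and the completion of the matching.
3. **The matching comes from the deletion method.** Vizing's theorem and the degree estimates for the auxiliary graph are not needed.
4. **We compare two overlaps with each other.** This avoids the auxiliary "probabilistic discrepancy" and the lemma relating it to the true one.

We also cover a very sparse range that the argument in the arXiv version of [7] misses (Remark 1).

From [7] we keep the union bound over permutations, the idea of matching vertices whose links overlap unusually much, and the random thinning that equalises probabilities. That paper also observes that a single binomial quantile describes all three cases. Products of disjoint transpositions are used for deterministic discrepancy bounds in [1], and estimating tails by ratios of consecutive terms is classical. The comparison above is with the arXiv version of [7]; I have not consulted the full text of [2].

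## 2. Preliminaries

We use two standard inequalities; see [5, Chapter 2].

**Chernoff's inequality.** If $S$ is a sum of independent indicators with $\mathbb ES\le y$, then for $x>0$,

$$\mathbb P(|S-\mathbb ES|\ge x)\le 2(1+x/y)^{-x/2}. \tag{1}$$

This follows from the usual bound $2\exp(-\mathbb ES\cdot\varphi(x/\mathbb ES))$, since $\varphi(z)=(1+z)\log(1+z)-z\ge\frac z2\log(1+z)$. For $x\le y$, the right side of (1) is at most $2e^{-x^2/(4y)}$. In particular, since $pM/n\to\infty$, w.h.p.

$$|G|\le2pM\quad\text{and}\quad|H|\le2qM. \tag{2}$$

**Bounded differences inequality.** Let $Z$ be a function of $\ell$ independent random variables, and suppose that changing any one of them changes $Z$ by at most $1$. Then $\mathbb P(Z\le\mathbb EZ-x)\le e^{-x^2/(2\ell)}$ for $x>0$.

We need two facts about $T$ and $t$:

$$n\le(1+T/\mu)^T\le n^2\qquad\text{and}\qquad\sqrt\mu=o(t). \tag{3}$$

Indeed, $T/\mu=\gamma/\log(1+\sqrt\gamma)$ lies between $\sqrt\gamma$ and $\sqrt\gamma+\gamma$, because $\frac z{1+z}\le\log(1+z)\le z$. Hence $1+\sqrt\gamma\le1+T/\mu\le(1+\sqrt\gamma)^2$, and the first fact follows from $(1+\sqrt\gamma)^T=n$. The second holds because $T^2/\mu\ge\mu\gamma=\log n$ and $(pN)^2/\mu\ge pN\to\infty$.

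Finally, $|G||H|/M$ is the average of $X_\pi$ over all $\pi$. So

$$D/2\le\operatorname{disc}(G,H)\le D,\qquad\text{where } D=\max_\pi X_\pi-\min_\pi X_\pi .$$

It therefore suffices to prove that w.h.p. $D=\Theta(nt)$.

## 3. The upper bound

Choose a constant $K\ge4$ with $M\le KnN$. Each $X_\pi$ is binomial with mean $pqM\le Kn\mu$. By (1) and (3),

$$\mathbb P\big(|X_\pi-pqM|\ge KnT\big)\le2(1+T/\mu)^{-KnT/2}\le2n^{-2n}.$$

There are at most $n^n$ permutations, so w.h.p. $D\le2KnT$. By (2), w.h.p. also $D\le|G|\le2Kn\cdot pN$. Thus w.h.p. $D\le2Knt$.

## 4. A tail estimate

**Lemma.** *Let $A,B$ be independent uniformly random subsets of an $N$-set, of given sizes $1\le a,b\le2N/3$. Put $\lambda=ab/N$. If $s$ is an integer with $2\sqrt\lambda\le s\le\min\{a,b\}/18$, then*

$$\mathbb P\big(|A\cap B|\ge\lambda+s\big)\ge\tfrac34\,(1+108s/\lambda)^{-2s}.$$

*Proof.* Let $f(j)=\mathbb P(|A\cap B|=j)=\binom aj\binom{N-a}{b-j}\big/\binom Nb$. Suppose that $j\le\lambda+3s$ and $f(j-1)>0$. Then $j\le\frac56\min\{a,b\}$, so $f(j)>0$ and

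$$\frac{f(j-1)}{f(j)}=\frac{j(N-a-b+j)}{(a-j+1)(b-j+1)}\le\frac{j(N-a-b+j)}{(a-j)(b-j)}=1+\frac{N(j-\lambda)}{(a-j)(b-j)}\le1+\frac{108s}{\lambda}.$$

Applying this $2s$ times gives

$$f(j+2s)\ge(1+108s/\lambda)^{-2s}f(j)\qquad\text{whenever }|j-\lambda|\le s.$$

The variable $|A\cap B|$ has mean $\lambda$ and variance $\lambda\frac{(N-a)(N-b)}{N(N-1)}\le\lambda$. By Chebyshev's inequality, the values $j$ with $|j-\lambda|\le s$ have total probability at least $3/4$. Summing over them proves the lemma. $\square$

## 5. The lower bound

We show that w.h.p. some permutation $\pi$ satisfies $X_\pi-X_{\mathrm{id}}=\Omega(nt)$.

### The case $t<200$

Here $\mu=o(1)$ by (3), so $\mathbb EX_{\mathrm{id}}=o(n)$. By (1), w.h.p. $X_{\mathrm{id}}\le n/(4k)$.

The probability that some $\lceil n/2\rceil$ vertices span no edge of $G$ is at most $2^n\exp\big(-p\binom{\lceil n/2\rceil}{k}\big)=e^{-\Omega(n)}$. So w.h.p. a maximal family of disjoint edges of $G$ has at least $n/(2k)$ members. The same holds for $H$. A permutation that maps $\lceil n/(2k)\rceil$ disjoint edges of $G$ onto disjoint edges of $H$ has $X_\pi-X_{\mathrm{id}}\ge n/(4k)=\Omega(nt)$.

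### The case $t\ge200$

Put $s=\lfloor t/200\rfloor\ge t/400$ and $m=\lfloor n/(2k)\rfloor$. Fix disjoint $m$-sets $U,V$ among the first $\lfloor n/k\rfloor$ vertices. Let $R$ be the family of $(k-1)$-subsets of the other $n-\lfloor n/k\rfloor$ vertices, so that $|R|=N$. Consider the $2m$ independent *links*

$$A_u=\{r\in R: r\cup\{u\}\in G\}\quad(u\in U),\qquad B_v=\{r\in R:r\cup\{v\}\in H\}\quad(v\in V).$$

Call a pair $(u,v)\in U\times V$ *good* if

$$w(u,v):=\sum_{r\in R}(\mathbf 1_{r\in A_u}-p)(\mathbf 1_{r\in B_v}-q)\ \ge\ s/2 .$$

**Step 1: good pairs are not too rare.** Call $(u,v)$ *typical* if the sizes $a=|A_u|$ and $b=|B_v|$ satisfy

$$|a-pN|\le2\sqrt{pN}\quad\text{and}\quad|b-qN|\le2\sqrt{qN}.$$

By Chebyshev's inequality, each pair is typical with probability at least $1/2$.

Condition on the sizes of all the links. The links are then independent uniformly random sets of those sizes. Let $\theta_{uv}$ be the conditional probability that $(u,v)$ is good.

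For a typical pair we have $a\sim pN$, $b\sim qN$ and $\lambda=ab/N\sim\mu$. The Lemma applies, because $p\le q\le\frac12$, $s\le pN/200$ and $\sqrt\mu=o(s)$. Expanding the definition of $w$ gives

$$w(u,v)=|A_u\cap B_v|-\lambda+\frac{(a-pN)(b-qN)}{N}.$$

The last term is at most $4\sqrt{pq}\le4\sqrt\mu=o(s)$ in absolute value. So the pair is good whenever $|A_u\cap B_v|\ge\lambda+s$. Since $s\le T/200$, the Lemma and (3) give

$$\theta_{uv}\ge\tfrac34(1+T/\mu)^{-T/100}\ge\tfrac34\,n^{-1/50}\ge\frac1{4m}.$$

**Step 2: there are many disjoint good pairs.** Let $\nu$ be the largest number of vertex-disjoint good pairs. Keep the conditioning on the sizes. Using independent coins, *select* each pair that is both typical and good with probability $1/(4m\theta_{uv})$. Each typical pair is then selected with overall probability exactly $1/(4m)$.

Two typical pairs that share a vertex are both selected with probability $1/(4m)^2$. Indeed, given $A_u$, the pairs $(u,v)$ and $(u,v')$ are selected independently, and by symmetry their selection probabilities depend on $A_u$ only through its size. The same argument applies to a shared vertex in $V$.

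Whenever two selected pairs share a vertex, delete one of them. The remaining pairs are disjoint and good. There are fewer than $m^3$ ways to choose two pairs sharing a vertex. Averaging over the sizes, we obtain

$$\mathbb E\nu\ge\frac{m^2}{2}\cdot\frac1{4m}-\frac{m^3}{(4m)^2}=\frac m{16}.$$

Changing one of the $2m$ links changes $\nu$ by at most $1$. By the bounded differences inequality, w.h.p. $\nu\ge m/32$.

**Step 3: swap the pairs.** Now condition on the links and on nothing else, and write $\mathbb P'$ and $\mathbb E'$ for conditional probability and expectation. Choose $\nu$ disjoint good pairs $(u_i,v_i)$ as a function of the links. Let $\pi$ be the product of the transpositions $(u_i\ v_i)$.

For each $k$-set $F$, define $g(F)$ and $h(F)$ by

$$\mathbb P'(F\in G)=p+g(F),\qquad\mathbb P'(F\in H)=q+h(F).$$

Thus $g(r\cup\{u\})=\mathbf 1_{r\in A_u}-p$ and $h(r\cup\{v\})=\mathbf 1_{r\in B_v}-q$ for $r\in R$, $u\in U$ and $v\in V$. All other values of $g$ and $h$ are zero. For $\sigma\in\{\mathrm{id},\pi\}$,

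$$\mathbb E'X_\sigma=\sum_F\big(p+g(F)\big)\big(q+h(\sigma F)\big)=\alpha+\sum_Fg(F)h(\sigma F),$$

where $\alpha=pqM+q\sum_Fg(F)+p\sum_Fh(F)$ does not depend on $\sigma$.

For $\sigma=\mathrm{id}$, every product $g(F)h(\sigma F)$ vanishes, because $g$ and $h$ have disjoint supports. For $\sigma=\pi$, only the sets $F=r\cup\{u_i\}$ contribute. Hence

$$\mathbb E'X_{\mathrm{id}}=\alpha,\qquad\mathbb E'X_\pi=\alpha+\Delta,\qquad\text{where }\Delta=\sum_{i=1}^{\nu}w(u_i,v_i).$$

By Step 2 and (2), w.h.p.

$$\Delta\ge ms/64=\Omega(nt)\qquad\text{and}\qquad0\le\alpha\le pqM+q|G|+p|H|\le5pqM=O(n\mu).$$

Both $\Delta$ and $\alpha$ are determined by the links. Fix any links for which $\Delta\ge ms/64$ and $\alpha\le5pqM$. Under $\mathbb P'$, each of $X_{\mathrm{id}}$ and $X_\pi$ is a sum of independent indicators. Apply (1) to both, with $x=\Delta/3$ and $y=\alpha+\Delta$. By (3) and $t\ge200$,

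$$\frac y{x^2}=O\Big(\frac{\mu}{nt^2}+\frac1{nt}\Big)=O\Big(\frac1n\Big).$$

So w.h.p. both overlaps lie within $\Delta/3$ of their conditional means. Then $X_\pi-X_{\mathrm{id}}\ge\Delta/3=\Omega(nt)$. This completes the proof of the Theorem. $\blacksquare$

## 6. Remarks

**1. Why bounded $t$ is treated separately.** Take $k\ge3$ and $p=q=(\log n)/N$. The Theorem gives discrepancy $\Theta(n)$. However, the expected sum of $|A_u\cap B_v|$ over all pairs of vertices is at most $n^2\mu=O(\log^2n)$. So matching links cannot give the lower bound in this range. The arXiv version of [7] does match links here: its Lemma 2.5 treats $\log n/(6\log\gamma)$ as an integer, although this number can be smaller than $1$. Aligning disjoint edges, as in the case $t<200$, closes this gap.

**2. The deviation is upwards.** As in [7], the lower bound also holds for the one-sided quantity $\max_\pi X_\pi-|G||H|/M$. By (1), w.h.p. $|G|$ and $|H|$ are within $\sqrt{npM}$ and $\sqrt{nqM}$ of their means. Also w.h.p. $X_{\mathrm{id}}\ge pqM-\sqrt{npqM}$; this is trivial if $pqM\le n$ and follows from (1) otherwise. Together these give $X_{\mathrm{id}}\ge|G||H|/M-O(n\sqrt\mu)$, and the error term is $o(nt)$ by (3).
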